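# Short Enumerations of the Last Two 2×4 Permutation Classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Miner and Pantone showed, using substantial computer algebra, that the generating functions of $\operatorname{Av}(2413,3412)$ and $\operatorname{Av}(1432,2143)$ are algebraic of degrees 3 and 8. We give short derivations that can be checked by hand. For the first class, one decomposition gives a functional equation that is solved by its symmetry. For the second, a linear recurrence is solved by a $3\times3$ determinant, which gives the generating function in radicals and its minimal polynomial in factored form.

## 1. Introduction

A permutation *avoids* a pattern $\sigma$ if none of its subsequences is in the same relative order as $\sigma$. We write $\operatorname{Av}(B)$ for the class of permutations avoiding every pattern in $B$, and call it a *2×4 class* when $B$ is a pair of patterns of length four.

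The last two such classes to be analyzed were $\operatorname{Av}(2413,3412)$ and $\operatorname{Av}(1432,2143)$, by Miner and Pantone [7]. They build the first class in layers, guess two minimal polynomials from forty terms, and confirm the guesses with resultants. They build the second from several kinds of slices and solve six polynomial equations by a Gröbner basis computation. Specifications for both classes were later found by machine with Combinatorial Exploration [1]. Those specifications are also solved by computer algebra.

In this article we reprove both results, including the exact degrees and the growth rates, without guessing or elimination.

Several ingredients come from earlier work. The insertion in Section 3.1 is a symmetry of the *extraction* operation of Bloom and Burstein [3], and both [3] and [7] track a monotone run at one end of a permutation. Section 3.3 is a shortcut through the quadratic method [4, 5]. Section 4 uses the insertion encoding of Albert, Linton, and Ruškuc [2], followed by the classical method of characteristic roots. The three roots that arise are the kernel roots of [7].

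## 2. Preliminaries

Throughout, $z$ marks length. The empty permutation belongs to every class and counts as increasing. We write $1\oplus\beta$ for $\beta$ preceded by a new smallest entry. Reversing or complementing all the patterns in $B$ does not change the generating function.

The *growth rate* of $\sum c_nz^n$ is $\limsup c_n^{1/n}$. To find it we use Pringsheim's theorem [6, Theorem IV.6]: a series with nonnegative coefficients and finite positive radius of convergence $R$ is singular at $R$.

## 3. $\operatorname{Av}(2413,3412)$

We work with the complementary class $\mathcal C=\operatorname{Av}(3142,2143)$ and call its generating function $F$. The forbidden subsequences are exactly those of the form $b\,a\,d\,c$ in which $a$ is the smallest entry and $d$ is the largest.

### 3.1. Decomposing at the minimum

A *cut* $\alpha|\gamma$ is a permutation $\alpha\gamma\in\mathcal C$ with a chosen increasing suffix $\gamma$, where either part may be empty. The cut is *reduced* if $\gamma$ does not contain the minimum of $\alpha\gamma$. The empty cut is reduced.

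Given any cut and any $\beta\in\mathcal C$, form
$$\pi=\alpha\,(1\oplus\beta)\,\gamma, \tag{1}$$
with the middle block below all other entries. We claim that $\pi\in\mathcal C$. A forbidden $b\,a\,d\,c$ would have to meet the block, so its smallest entry $a$ would lie in the block. The entry $d$ follows $a$, and it is not in $\gamma$ because the smaller entry $c$ follows it. Thus the largest entry $d$ lies in the block, and so do all four. This is impossible, since $\beta\in\mathcal C$ and neither pattern begins with its minimum.

Conversely, take a nonempty $\pi\in\mathcal C$ and let $\alpha$ be the part before its entry $1$. Call an entry after $1$ *high* if it exceeds some entry $b$ of $\alpha$. A high entry $d$ cannot be followed by a smaller entry $c$, as $b\,1\,d\,c$ would be forbidden. The high entries therefore form an increasing suffix $\gamma$, and $\pi$ has the form (1) with a reduced cut. In any such expression $\gamma$ must consist exactly of the high entries. Hence *every nonempty $\pi\in\mathcal C$ has a unique expression (1) with a reduced cut*.

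### 3.2. Obtaining a symmetric equation

Let $f=f(t)\in\mathbb Q[t][[z]]$ count $\mathcal C$, with $t$ marking the length of the longest increasing suffix, so that $f(1)=F$. With $t$ marking $|\gamma|$, the cuts are counted by
$$M=\frac{F-tf}{1-t}.$$
By (1) with $\beta$ empty, the cuts that are not reduced arise from arbitrary cuts by putting a new minimum at the front of $\gamma$. The reduced cuts are therefore counted by $(1-zt)M$.

The longest increasing suffix of (1) consists of $\gamma$, the longest increasing suffix of $\beta$, and also the entry $1$ if $\beta$ is increasing. Thus
$$f-1=(1-zt)M\cdot z\left(f+\frac{t-1}{1-zt}\right).$$
With $E=t+f-1-ztf$, this says $(1-t)(f-1)=z(F-tf)E$. The left side equals $E-(1-z)tf$, so $(1-zF)E=tf(1-z-zE)$. That is,
$$(1-zF)(t+f-1-ztf)=tf(1-zt)(1-zf). \tag{2}$$
This equation is symmetric in $t$ and $f$.

### 3.3. Solving the equation

Write (2) as $H(t,f)=0$, where $H$ is the left side minus the right, and let $H_1,H_2$ be the partial derivatives of $H$ in its two arguments. Differentiating (2) in $t$ gives $H_1+H_2f'(t)=0$.

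Since $f=1+O(z)$, there is a unique power series $T=1+O(z)$ with $f(T)=T$. Symmetry gives $H_1(T,T)=H_2(T,T)$, and $1+f'(T)=1+O(z)$ is nonzero. Hence $H_1(T,T)=0$. Now
$$H_1=(1-zf)\bigl(1-zF-f(1-2zt)\bigr),$$
so, putting $u=zT$, we have $1-zF=T(1-2u)$. Equation (2) at $t=T$ becomes
$$(1-2u)(2T-1-uT)=T(1-u)^2.$$
Its solution is $T=(1-2u)/q$, where $q=1-3u+u^2$. Therefore
$$z=\frac{uq}{1-2u},\qquad F=\frac{(1-2u)(1-3u)}{q^2}. \tag{3}$$

To remove the parameter, put $y=zF=u(1-3u)/q$. Then $1-y=(1-2u)^2/q$, and
$$
\begin{aligned}
&z(1-y)(1+11y)-z^2(1-y)(3+y)^2-y\\
&\qquad=\frac uq\Bigl[(1-2u)(1+8u-32u^2)-u(3-8u)^2-(1-3u)\Bigr]=0.
\end{aligned}
$$
Dividing by $z$ gives the cubic in Theorem 1 below.

By (3), $[\mathbb Q(u):\mathbb Q(z)]=3$. As a rational function of $u$, $z$ vanishes both at $0$ and at the zeros of $q$, whereas $F$ is finite at the former and has poles at the latter. So $F\notin\mathbb Q(z)$, and $\mathbb Q(z,F)=\mathbb Q(u)$. We have proved the first result.

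**Theorem 1.** *The generating function $F$ of $\operatorname{Av}(2413,3412)$ is given by (3). It is algebraic of degree $3$, with minimal polynomial*
$$z^4F^3+(5z^3-11z^2)F^2+(3z^2+10z-1)F-9z+1.$$

We also have $dz/du=(1-u)^2(1-4u)/(1-2u)^2$. Thus $u$ and $F$ are analytic along $0\le z<5/32$, and $u$ has a branch point at $z=5/32$, where $u=1/4$. Since $u\in\mathbb Q(z,F)$, the function $F$ is singular there too. The growth rate is therefore $32/5$.

## 4. $\operatorname{Av}(1432,2143)$

We work with the reverse-complement class $\operatorname{Av}(3214,2143)$ and call its generating function $G$. In this section $x=z/(1-z)$, so that $x-z=xz$.

### 4.1. Inserting the entries in order

In the insertion encoding, one starts from a single *slot* $\diamond$ and inserts $m=1,2,\dots$ in turn. Each *move* replaces a slot by one of
$$m,\qquad m\,\diamond,\qquad \diamond\,m,\qquad \diamond\,m\,\diamond.$$
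Every nonempty permutation arises from exactly one sequence of moves that ends with no slots. Slots are never adjacent, and each eventually receives an entry larger than all those now present.

Consider the moment at which the "3" of a $3214$ or $2143$ is inserted. We see that the final permutation avoids both patterns exactly when no move puts its new entry $m$ in a subsequence
$$m\,b\,a\,\diamond\qquad\text{or}\qquad b\,a\,\diamond\,m\qquad\text{with } b>a.$$
A move that creates neither is *legal*. A configuration of entries and slots is *clean* if no inversion $b\,a$ precedes a slot. A *round* is a sequence of legal moves leading from one clean configuration to the next.

### 4.2. Counting the rounds

Take a clean configuration with $k$ slots, and choose a slot that has $r$ slots to its right. Let $z$ mark moves, let $s$ mark the slots present at the end of the round, and put $t=1+s$. We claim that the rounds beginning in the chosen slot are counted by $s^{k-1-r}w_r$, where
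$$w_0=zt^2,\qquad w_1=\frac{zxt^2}{1-xt},\qquad w_r=\frac{zx^rt^2}{1-zt}\quad(r\ge2). \tag{4}$$

The first move is always legal. If $r=0$ its result is clean, and the four possible moves give $w_0$.

Suppose $r\ge1$. After the first move, the configuration has the shape
$$U\,p\,V\qquad\text{or}\qquad U\,p\diamond V.$$
Here the entries of $Up$ increase, while $V$ begins with an entry $e<p$ and contains $r$ slots. Call the displayed slot, if present, the *peak*. As long as $V$ has a slot, the legal moves are the following, and they preserve this shape.

1. No move in $U$ is legal, because of $m\,p\,e\,\diamond$.
2. A move in $V$ must replace its first slot by $m\,\diamond$ or $m$, since any other move creates $p\,e\,\diamond\,m$. These two moves are legal. The slots before $m$ are preceded only by entries of $Up$, and any entries after $m$ that precede a slot predate the round, so they increase.
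3. All four moves in the peak are legal if the entries of $V$ before its last slot increase, and none is legal otherwise. The new entry takes over the role of $p$.

The configuration becomes clean exactly when $V$ loses its last slot.

Count the first move of the round as a peak move, and suppose there are $j\ge1$ peak moves. Each may or may not leave a slot on its left. All but the last must leave one on the right, and the last may or may not. Together they have weight $z^jt^{j+1}$.

If $r=1$, the condition in item 3 always holds. Each peak move is then followed by any number of moves $m\,\diamond$ in $V$, and a final move closes the slot of $V$. This gives $w_1=z\sum_{j\ge1}x^jt^{j+1}$.

If $r\ge2$, the first move in $V$ creates an inversion with an older entry lying before the second slot of $V$. The condition in item 3 then fails for the rest of the round. So all peak moves come first, after which each of the $r$ slots in turn receives a nonempty increasing sequence. This gives $w_r=x^r\sum_{j\ge1}z^jt^{j+1}$ and proves (4).

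Let $g_k$ count the legal ways to complete a clean configuration with $k$ slots. By (4) and induction on the number of moves, it depends only on $k$. We have $g_0=1$, $G=g_0+g_1$, and
$$g_k=\sum_{j\ge0}g_j\,[s^j]W_k(s)\quad(k\ge1),\qquad\text{where } W_k=\sum_{r=0}^{k-1}s^{k-1-r}w_r. \tag{5}$$
Because $W_k\in z\,\mathbb Q[s][[z]]$, induction on powers of $z$ shows that every solution $(h_k)_{k\ge0}$ of (5) in power series satisfies $h_k=h_0g_k$.

### 4.3. Solving the recurrence

We test the geometric sequence $s^k$ in (5). Define $\lambda$ by
$$t=1+z\lambda t+zt^2. \tag{6}$$
Expanding, and using $x-z=xz$, gives
$$
\begin{aligned}
s(1-zt)&=zt(\lambda+1),\\
(s-x)(1-xt)&=xt(\lambda+x),\\
(s-x)(1-zt)&=xt(\lambda+zt).
\end{aligned}
\tag{7}
$$
For $k=1$ we have $s-W_1=z\lambda t$. For $k\ge2$, summing the geometric progression in $W_k$ gives
$$s^k-W_k=zt^2s^{k-2}K+\frac{zx^{k-1}t}{\lambda+zt},$$
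where
$$K=\frac{\lambda s}{t}-\frac{x}{1-xt}-\frac{x^2}{(s-x)(1-zt)}.$$
By (7), $(s-x)(1-zt)+x(1-xt)=zt(\lambda+1-x^2)$, and hence
$$
\begin{aligned}
(s-x)(1-xt)(1-zt)K&=xzt\bigl[\lambda(\lambda+1)(\lambda+x)-(\lambda+1-x^2)\bigr]\\
&=xzt\,(\lambda^2-1+x)(\lambda+1+x).
\end{aligned}
$$
Accordingly, define the power series
$$
\begin{gathered}
\lambda_1=\sqrt{1-x},\qquad \lambda_2=-\sqrt{1-x},\qquad \lambda_3=-1-x,\\
D_i=(1-z\lambda_i)^2-4z,\qquad t_i=\frac{1-z\lambda_i-\sqrt{D_i}}{2z},\qquad s_i=t_i-1.
\end{gathered}
\tag{8}
$$
Each pair $(\lambda_i,t_i)$ satisfies (6). Since $\lambda_i+zt_i=\pm1+O(z)$, (7) shows that $s_i\ne x$. So $K$ vanishes at $s_i$, and
$$\frac{s_i^k-W_k(s_i)}{t_i}=\begin{cases}z\lambda_i,&k=1,\\[2pt] \dfrac{zx^{k-1}}{\lambda_i+zt_i},&k\ge2.\end{cases}$$

It follows that the $3\times3$ determinants
$$h_k=\det\left(\frac{s_i^k}{t_i},\ \ \lambda_i,\ \ \frac1{\lambda_i+zt_i}\right)_{i=1,2,3}$$
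solve (5), because the difference of its two sides is a determinant with two proportional columns. Hence $h_0G=h_0+h_1$. In other words, $G$ is a root of
$$\Delta(X)=\det\left(\frac{X}{t_i}-1,\ \ \lambda_i,\ \ \frac1{\lambda_i+zt_i}\right)_{i=1,2,3}. \tag{9}$$

### 4.4. Identifying the minimal polynomial

The second root of (6) at $\lambda_i$ is $\bar t_i=1/(zt_i)$. Choosing $t_i$ or $\bar t_i$ in each row of (9) gives eight polynomials in $X$. We show that they are conjugate and have distinct roots.

Put $\rho=\sqrt{1-x}$, so that $z$, the $\lambda_i$ and the $D_i$ are rational functions of $\rho$. At $\rho=\sqrt{2/3}$ we have $z=1/4$, and $D_1$ is the only negative discriminant. At $\rho=-\sqrt{2/3}$ the only negative one is $D_2$. At $\rho=\sqrt3$ we have $D_3=-7$. Thus no nonempty product of distinct $D_i$ is a square in $\mathbb Q(\rho)$. The Galois group of $\mathbb Q(\rho,t_1,t_2,t_3)$ over $\mathbb Q(\rho)$ therefore makes the three exchanges $t_i\leftrightarrow\bar t_i$ independently, and permutes the eight polynomials transitively.

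Let $R_i$ and $\bar R_i$ be the two versions of row $i$. Then
$$R_1=(X-1,\,1,\,1)+O(z),\qquad \bar R_1=(-1,\,1,\,\tfrac12)+O(z).$$
For $i=2,3$ we have $t_i=1+O(z^2)$ and $\lambda_i=-1+c_iz+O(z^2)$, with $c_2=\frac12$ and $c_3=-1$. Hence
$$
\begin{aligned}
R_i&=(X-1,\,-1,\,-1-z)+c_iz\,(0,1,-1)+O(z^2),\\
\bar R_i&=\bigl(-1+O(z),\ -1+O(z),\ (c_iz)^{-1}+O(1)\bigr).
\end{aligned}
$$
The lowest-order terms of the eight determinants are therefore as follows.

| | $R_2,R_3$ | $R_2,\bar R_3$ | $\bar R_2,R_3$ | $\bar R_2,\bar R_3$ |
|---|---|---|---|---|
| $R_1$ | $-6z(X-1)$ | $2(X-1)/z$ | $4(X-1)/z$ | $3(X-2)/z$ |
| $\bar R_1$ | $-\frac34z(3X-7)$ | $(X-2)/z$ | $2(X-2)/z$ | $-6/z$ |

The first entry shows that $\Delta$, and so each of its conjugates, has degree exactly one in $X$. Just one of the eight roots, the last, has a pole at $z=0$. That root is not repeated, so by transitivity no root is repeated. Thus $G$ has eight distinct conjugates.

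Finally, the product of the eight polynomials is Galois invariant, so it lies in $\mathbb Q(\rho)[X]$. It is unchanged by $\rho\mapsto-\rho$, which exchanges the first two rows in all eight determinants. So it lies in $\mathbb Q(z)[X]$, and we have proved the second result.

**Theorem 2.** *With the notation (8), the generating function of $\operatorname{Av}(1432,2143)$ is*
$$G=\frac{\det\bigl(1,\ \lambda_i,\ (\lambda_i+zt_i)^{-1}\bigr)_{i=1,2,3}}{\det\bigl(t_i^{-1},\ \lambda_i,\ (\lambda_i+zt_i)^{-1}\bigr)_{i=1,2,3}}.$$
*It is algebraic of degree $8$. Up to a factor in $\mathbb Q(z)$, its minimal polynomial is the product of (9) over the eight choices of signs of $\sqrt{D_1},\sqrt{D_2},\sqrt{D_3}$.*

When multiplied out, this product is
$$-\frac{16(1-2z)^2(3-2z)^4}{z^4(1-z)^{11}(1-3z+z^2)^4}$$
times the polynomial displayed in [7, Section 4.4]. We do not reproduce the multiplication, which is long but mechanical and plays no part in the proof of Theorem 2.

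The growth rate also follows from the formula. On $[0,1/4]$ both $D_2$ and $D_3$ are positive, and
$$(1-z)^2D_1D_2=(1-3z+z^2)(1-7z+9z^2-8z^3+4z^4).$$
The quartic has negative derivative on this interval and changes sign. So $D_1$ has a single zero $z_0$ there, and it is simple. A loop around $z_0$ carries $G$ to a different conjugate, so $z_0$ is a singularity.

A pole in $(0,z_0)$ would require the three points $\bigl(\lambda_it_i,\ (z+\lambda_i/t_i)^{-1}\bigr)$ to be collinear. On this interval $\lambda_3<\lambda_2<-\frac12$ and $0<t_3<t_2<1/(2z)$. Hence $\lambda_3/t_3<\lambda_2/t_2<-z$, while (6) gives $\lambda_3t_3<\lambda_2t_2<0$. The second and third points thus have negative coordinates and span a line of negative slope. This line misses the first point, whose coordinates are positive. The growth rate is therefore $1/z_0\approx5.63$, a root of $z^4-7z^3+9z^2-8z+4$.

## 5. Concluding Remarks

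Miner and Pantone observed that their equations for the first class contain two unknown univariate series but yield only one kernel root, and they suggested that some manipulation might repair this. Equation (2) has only the unknown $F$, and its symmetry identifies the right substitution as the fixed point of $t\mapsto f(t)$. It would be interesting to have a bijective explanation of that symmetry.

For the second class, the saving comes from the variable $\lambda$, in which the characteristic equation becomes a reducible cubic. We do not know a combinatorial reason for its factorization.
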